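\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\bpsi}{\boldsymbol\psi}

\begin{document}

\title[Analytic continuation and computation of Stokes flow]{Analytic continuation and gap-independent computation of Stokes flow among closely spaced rigid inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Stokes flow around any number of closely spaced rigid inclusions with analytic boundaries, in any dimension. We prove that where the gap has width $\delta$, the flow continues analytically into both inclusions to a depth of order $\sqrt\delta$. This order is optimal whenever two uniformly convex inclusions move relative to each other. The continuation bounds all derivatives at once, with the optimal growth in their order. We use it to prove that a least-squares method of fundamental solutions computes the stress at every point with accuracy $\tau$, at a cost polynomial in $\log(1/\tau)$ and in the logarithm of the smallest gap. For equal balls in three dimensions, we also bound the error of a pairwise lubrication correction, uniformly in the number of balls and in the gaps. As a consequence, the velocities of the balls can be computed with a number of unknowns that grows like $\log^3(1/\tau)$ and does not depend on the gaps.
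\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be a bounded domain, and let $D_1,\dots,D_N$ be rigid inclusions whose closures are disjoint and lie in $D$. We write
\[
\Omega:=D\setminus\bigcup_i\overline D_i,\quad \eps_{ij}:=\dist(D_i,D_j),\quad \eps:=\min\Big\{\frac12,\min_{i\ne j}\eps_{ij}\Big\},\quad L:=2+\diam D .
\]
When the inclusions are freely suspended in a fluid of unit viscosity, the velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{free}
\begin{cases}
\Delta u=\nabla p,\quad \nabla\cdot u=0&\text{in }\Omega,\\
u=\psi_i\in\Psi&\text{on }\overline D_i,\ 1\le i\le N,\\
\int_{\partial D_i}\psi\cdot\sigma[u,p]\nu=0&\text{for all }\psi\in\Psi,\ 1\le i\le N,\\
u=\varphi&\text{on }\partial D .
\end{cases}
\end{equation}
Here $e(u)=\frac12(\nabla u+\nabla u^T)$, $\sigma[u,p]=2e(u)-p\mathbb I$ is the Cauchy stress, $\Psi$ is the space of rigid motions, $\nu$ is the outer unit normal of $D_i$ or $D$, and $\int_{\partial D}\varphi\cdot\nu=0$. The motions $\psi_i$ are unknown. We also consider the problem in which $\bpsi=(\psi_1,\dots,\psi_N)$ is prescribed:
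\begin{equation}\label{dir}
\Delta u=\nabla p,\quad\nabla\cdot u=0\ \text{ in }\Omega,\qquad u=\psi_i\ \text{ on }\overline D_i,\qquad u=\varphi\ \text{ on }\partial D .
\end{equation}
Its dissipation is the quadratic form $\E(\bpsi,\varphi):=2\int_\Omega|e(u)|^2$. The solution of \eqref{free} is the solution of \eqref{dir} for the minimizer of $\E(\cdot,\varphi)$.

The stress concentrates in the narrow regions as $\eps\to0$. For two disks, Ammari, Kang, Kim, and Yu \cite{AKKY} found the rate $\eps^{-1/2}$. Li and Xu \cite{LX1,LX2} treated two convex inclusions and obtained the gradient rates $\eps^{-1/2}$ for $d=2$ and $(\eps|\log\eps|)^{-1}$ for $d=3$. Dong, Li, Teng, and Zhang \cite{DLTZ2} then estimated the derivatives of each fixed order in two dimensions. In three dimensions \cite{DLTZ3} they reached the seventh order for a class of radial profiles, and every order under symmetry assumptions. Their proofs add new auxiliary functions at each order, and do not track how the constants depend on the order.

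The purpose stated in \cite{DLTZ2} for such estimates includes the design of accurate numerical schemes. Estimates of fixed order lead to convergence of fixed algebraic order. For the perfect conductivity and elasticity problems, finite element methods of this kind, with error bounds independent of $\eps$, are given in \cite{LLLZ}. For Stokes flow, two other devices are used in practice. The first is to place singular solutions inside the inclusions near each contact. Broms, Barnett, and Tornberg \cite{BBT,BTB} found numerically that a small number of these suffices for spheres and disks. The second is to compute a less singular problem and add explicit two-body lubrication terms \cite{BrB,NL}. The singular terms were justified for two bodies by Hillairet and Kelai \cite{HK}, and network approximations for many bodies were studied in \cite{BBP}. For three or more close bodies, the pairwise correction is still described in \cite{GVMC} as lacking a rigorous basis.

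In this paper we prove that versions of both devices converge, for any number of inclusions, with a cost that is polylogarithmic in the accuracy. To our knowledge, no such cost bound was known, even for two inclusions of general convex shape. It requires control of all derivatives simultaneously, which we obtain by determining the order of the radius of analyticity of the flow.

Our approach to the derivatives uses no sequence of auxiliary functions. We slide a piece of the gap along itself by a vector $\xi$ and transport the flow by the Piola transform, which preserves incompressibility. The transported problem remains coercive for \emph{complex} $\xi$ as large as a fixed multiple of the square root of the gap width. This gives tangential analyticity, and a Cauchy--Kovalevskaya argument from a plane inside the gap gives normal analyticity. Deducing analyticity from the dependence on a parameter is a known idea, see Angenent \cite{An}. The Piola transform was used to prove shape holomorphy by Cohen, Schwab, and Zech \cite{CSZ}. The new point is that the argument is uniform in a degenerating gap, on a scale much larger than its width.

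We now fix the assumptions and the notation. We write $x=(x',x_d)$. Balls in $\R^d$, $\mathbb C^d$, and $\mathbb C^{d-1}$ are denoted by $B_r$, $\B_r$, and $\B'_r$. Let $\kappa\in(0,\frac12)$ be fixed. We always assume (H), and we assume (C) where stated.
\begin{itemize}
\item[(H)] The surfaces $\partial D$ and $\partial D_i$ are connected, $\diam D_i\le1/\kappa$, and $\dist(D_i,\partial D)\ge\kappa$. At each point of one of these surfaces, there are orthonormal coordinates centered at that point in which the corresponding domain is $\{x_d<h(x')\}$ within $\{|x'|<\kappa,\ |x_d|<\kappa\}$. Here $h$ is holomorphic in $\B'_\kappa$, $h(0)=0$, $\nabla h(0)=0$, and $|\nabla^2h|\le1/\kappa$. The datum $\varphi$ is bounded and holomorphic in the complex $\kappa$-neighborhood of $\partial D$, and $\|\varphi\|$ is its supremum there.
\item[(C)] Each $D_i$ is convex, with principal curvatures at least $\kappa$.
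\end{itemize}
A constant is \emph{universal} if it depends only on $d$ and $\kappa$. The letters $C,c$ denote positive universal constants, and $C_m$ may also depend on $m$. None of them depends on $N$, $L$, or the gaps. For $x\in\overline\Omega$, we define the local gap width and the local mean strain by
\[
\delta(x):=\min\Big\{1,\min_{i\ne j}\big(\dist(x,D_i)+\dist(x,D_j)\big)\Big\},
\]
\[
\M(x):=\Big(\delta(x)^{-\frac{d+1}2}\int_{\Omega\cap B_{\sqrt{\delta(x)}}(x)}|e(u)|^2\Big)^{1/2}.
\]
If $\dist(x,\partial D)<\kappa/2$, we add $\|\varphi\|$ to $\M(x)$.

\subsection{Upper and Lower Bounds for the Radius of Analyticity}

Our first result needs neither convexity nor symmetry.

\begin{theorem}\label{thm1}
Let $(u,p)$ solve \eqref{dir}, let $x\in\overline\Omega$, and put $\delta=\delta(x)$. Then the restriction of $(u,p)$ to $\Omega\cap B_{c\sqrt\delta}(x)$ extends holomorphically to $\B_{c\sqrt\delta}(x)$, where it satisfies $|\nabla^2u|+|\nabla p|\le C\M(x)/\delta$. Moreover, $|e(u)(x)|\le C\M(x)$ and
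\begin{equation}\label{cauchy}
|\nabla^{m+1}u(x)|+|\nabla^mp(x)|\le C^m\,m!\,\delta^{-\frac{m+1}2}\M(x)\qquad\text{for all }m\ge1 .
\end{equation}
\end{theorem}

\begin{remark}
If the gradient bounds of \cite{LX1,LX2} are inserted in \eqref{cauchy}, one obtains at the center of the gap the rates $\eps^{-(m+2)/2}$ of \cite{DLTZ2} and $\eps^{-(m+3)/2}|\log\eps|^{-1}$ of \cite{DLTZ3}. The factor $C^mm!$ says that the flow exists inside the inclusions, to a depth much larger than the gap. For two spheres, this is the scale of the limit points of the classical image systems.
\end{remark}

The scale $\sqrt\delta$ is optimal at every point of a narrow region.

\begin{theorem}\label{thm2}
Assume \textup{(C)}, and let $(u,p)$ solve \eqref{dir}. Let $x\in\overline\Omega$ satisfy $\delta(x)=\dist(x,D_i)+\dist(x,D_j)\le c$, where $i\neq j$. If $\psi_i\ne\psi_j$, then
\begin{equation}\label{sharp}
\frac{c}{\sqrt{\delta(x)}}\le\limsup_{m\to\infty}\Big(\frac{|\nabla^mu(x)|}{m!}\Big)^{1/m}\le\frac{C}{\sqrt{\delta(x)}} .
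\end{equation}
For problem \eqref{free}, the data $\varphi$ for which $\psi_i=\psi_j$ form a subspace of codimension $d(d+1)/2$.
\end{theorem}

\subsection{Computation of the Stress}

In Section \ref{sec4} we describe a method of fundamental solutions with an integer parameter $n$. Its sources and collocation points depend only on $n$ and the geometry. For \eqref{dir}, the approximation $(u_n,p_n)$ comes from one linear least-squares problem. For \eqref{free}, it is a combination of $O(N)$ such approximations, which share the same matrix.

\begin{theorem}\label{thm3}
Assume \textup{(C)} and $\|\varphi\|\le1$. Let $(u,p)$ solve \eqref{free}, or solve \eqref{dir} with $|\psi_i|\le1$ on $D_i$. For $n\ge C\log(L/\eps)$, the method uses at most $Cn^{d-1}(|\partial D|+N|\log\eps|)$ sources and collocation points, and for every $m\ge0$,
\begin{equation}\label{conv}
\|u-u_n\|_{C^{m+1}(\overline\Omega)}+\inf_{\lambda\in\R}\|p-p_n-\lambda\|_{C^m(\overline\Omega)}\le (L/\eps)^{C_m}\,2^{-n}.
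\end{equation}
In particular, for $0<\tau<1/2$, the stress is obtained at every point of $\overline\Omega$, up to the additive constant in the pressure, with error at most $\tau$ from
\[
C\big(|\partial D|+N|\log\eps|\big)\log^{d-1}\frac{L}{\eps\tau}\quad\text{unknowns.}
\]
\end{theorem}

\begin{remark}
The role of analytic continuation in the stability of such methods was explained by Barnett and Betcke \cite{BaB}. The clustering of sources near a contact parallels the clustering of poles near a corner in the work of Gopal and Trefethen \cite{GT}.
\end{remark}

\subsection{A Cost Independent of the Gaps}

A simulation of a suspension mainly needs the motions $\psi_i$. For these, the dependence on $\eps$ can be removed. Let $d=3$ and $D_i=B_1(x_i)$. Let $\E_s$ be the dissipation of \eqref{dir} for the smaller balls $B_{1-s}(x_i)$, whose gaps are at least $2s$. For each pair, write
\[
\psi_i-\psi_j=U_{ij}+\omega_{ij}\times\Big(x-\frac{x_i+x_j}2\Big),\qquad n_{ij}=\frac{x_i-x_j}{|x_i-x_j|}.
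\]
With a small universal constant $\eps_*$, fixed in Section \ref{sec5}, define
\begin{equation}\label{lub}
\begin{split}
\mathcal L_s(\bpsi):=\sum_{i<j,\ \eps_{ij}\le\eps_*}\Big[&\frac{3\pi}2\Big(\frac1{\eps_{ij}}-\frac1{\eps_{ij}+2s}\Big)|U_{ij}\cdot n_{ij}|^2\\
&+\pi\log\Big(1+\frac{2s}{\eps_{ij}}\Big)\Big(|U_{ij}\times n_{ij}|^2+\frac35|\omega_{ij}\times n_{ij}|^2\Big)\Big].
\end{split}
\end{equation}

\begin{theorem}\label{thm4}
Let $D_1,\dots,D_N$ be unit balls in $\R^3$.

\textup{(i)} There is a universal $\beta>0$ such that for $0<s\le\eps_*$ and all $\bpsi,\varphi$,
\begin{equation}\label{corr}
\big|\E(\bpsi,\varphi)-\E_s(\bpsi,\varphi)-\mathcal L_s(\bpsi)\big|\le Cs^\beta\,\E(\bpsi,\varphi).
\end{equation}

\textup{(ii)} Let $\|\varphi\|\le1$ and $0<\tau<1/2$. The method of Theorem \ref{thm3}, applied to suitably smaller balls and corrected by $\mathcal L_s$, yields the motions $\psi_i$ in \eqref{free} with error at most $\tau$ in $L^\infty(D_i)$, for every $i$. It uses at most
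\[
C\,(|\partial D|+N)\log^3(L/\tau)
\]
unknowns and collocation points, whatever the gaps $\eps_{ij}>0$ are.
\end{theorem}

\begin{remark}
The coefficients in \eqref{lub} are the classical ones \cite{JO}, and corrections with a cutoff of this type are used in \cite{NL}. What is new is the error bound \eqref{corr}, which tends to zero with $s$ uniformly over all packings.
\end{remark}

In Theorems \ref{thm3} and \ref{thm4}, the number of operations in the linear algebra is at most cubic in the stated number of unknowns. The counts refer to exact arithmetic. We have not optimized the constants or implemented the method, and the cost of the pointwise stress still contains $\log\eps$.

The paper is arranged as follows. Section \ref{sec2} collects preliminary results. Section \ref{sec3} establishes the continuation in a narrow region and proves Theorem \ref{thm1}. Section \ref{sec4} defines the numerical method and estimates its error for \eqref{dir}. Section \ref{sec5} determines the shear stress between two close balls. The remaining theorems are proved in Section \ref{sec6}.

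\section{Preliminary results}\label{sec2}

Away from the narrow regions we use the classical interior and boundary analytic estimates for systems that are elliptic in the sense of Agmon, Douglis, and Nirenberg \cite[Chapter 6]{Mo}. Applied to $u$ minus a rigid motion, and combined with Korn's inequality, they give the following statement.

\begin{lemma}\label{classical}
Let $(u,p)$ solve \eqref{dir}, $x\in\overline\Omega$, and $0<r<\kappa/2$. Suppose that $B_r(x)$ meets at most one component of $\partial\Omega$. Then the restriction of $(u,p)$ to $\Omega\cap B_{c_r}(x)$ extends holomorphically to $\B_{c_r}(x)$, where
\[
|e(u)|+|\nabla^2u|+|\nabla p|\le C_r\big(\|e(u)\|_{L^2(\Omega\cap B_r(x))}+\|\varphi\|\big).
\]
The constants $c_r,C_r>0$ depend only on $d,\kappa,r$. The term $\|\varphi\|$ is needed only if $B_r(x)$ meets $\partial D$.
\end{lemma}

The next lemma says that a gap of width $\delta$ is nearly a flat slab on the scale $\sqrt\delta$.

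\begin{lemma}\label{geom}
There are small universal $\delta_0,c_0>0$ with the following property. Let $x\in\overline\Omega$ and $\delta=\delta(x)=\dist(x,D_i)+\dist(x,D_j)\le\delta_0$, where $i\ne j$. Then there are $t\in[\delta/2,\delta]$ and orthonormal coordinates such that $x'=0$, $|x_d|\le t$, and:
\begin{itemize}
\item[(i)] In a cylinder of universal size about the origin, $D_i=\{y_d>h^+(y')\}$ and $D_j=\{y_d<h^-(y')\}$. The functions $h^\pm$ are holomorphic and bounded by $C$ in $\B'_c$, with $h^\pm(0)=\pm t$ and $|\nabla h^\pm(0)|\le C\sqrt\delta$.
\item[(ii)] The ball $B_{\sqrt\delta}(x)$ lies in $D$ and meets no other inclusion.
\item[(iii)] With $\ell=c_0\sqrt\delta$, we have $|h^\pm\mp t|\le t/10$ in $\B'_{3\ell}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P\in\partial D_j$ and $Q\in\partial D_i$ be nearest to $x$, so that $|P-Q|\le\delta$. By (H), there are interior tangent balls of radius $\kappa/2$ at $P$ and $Q$. They are disjoint, so $|\nu(P)-\nu(Q)|\ge2-2\delta/\kappa$. Hence $|\nu(P)+\nu(Q)|\le C\sqrt\delta$.

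Use the coordinates at $P$, in which $x'=0$. By the holomorphic implicit function theorem, $\partial D_i$ is a graph $h^+$ with the bounds in (i). Since $x$ lies between the two graphs, $h^+(0)-h^-(0)\ge\delta$. Since $|Q-P|\le\delta$, this difference is at most $2\delta$. A vertical translation gives (i). Taylor's formula gives $|h^\pm\mp t|\le Cc_0\delta$ in $\B'_{3\ell}$, which is (iii) for small $c_0$.

If a third inclusion met $B_{\sqrt\delta}(x)$, it would have a boundary point in this ball. An interior tangent ball at that point, of small universal radius $r$, would lie between the two graphs. Their distance there is at most $C(\delta+r^2)$, which is less than $2r$ if $r$ and then $\delta_0$ are small. This contradiction and (H) prove (ii).
\end{proof}

The numerical errors will be exponentially small, so stability with a polynomial loss is enough. Set $\Lambda:=L/\eps\ge4$. By (H), $\Omega$ is connected and $|\partial D|+N\le CL^d$.

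\begin{lemma}\label{stab}
If $(w,q)$ is a smooth solution of the Stokes equations in $\overline\Omega$ with $\int_\Omega q=0$, then for $m\ge0$,
\begin{equation}\label{stab1}
\|w\|_{C^{m+1}(\overline\Omega)}+\|q\|_{C^m(\overline\Omega)}\le\Lambda^{C_m}\|w\|_{C^{m+2}(\partial\Omega)} .
\end{equation}
Moreover, independently of the gaps,
\begin{equation}\label{stab2}
\E(0,\varphi)\le L^C\|\varphi\|^2,\qquad \E(\bpsi,0)\ge cL^{-2}\sum_i\|\psi_i\|^2_{L^\infty(D_i)} .
\end{equation}
\end{lemma}

\begin{proof}
Write $\Omega$ as the union of at most $\Lambda^C$ subdomains $O$ of diameter comparable to $\eps$, each star-shaped with respect to a ball of comparable radius. We can arrange that any two are joined by a chain whose consecutive members overlap in volume at least $c\eps^d$. On each of them, $\|f-f_O\|_{L^2(O)}\le C\|\nabla f\|_{H^{-1}(O)}$, where $f_O$ is the mean \cite[Section III.3]{Ga}. Comparing the means along chains gives
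\[
\|f-f_\Omega\|_{L^2(\Omega)}\le\Lambda^C\|\nabla f\|_{H^{-1}(\Omega)} .
\]
By duality, the divergence has a right inverse of norm at most $\Lambda^C$ from the mean-zero functions in $L^2(\Omega)$ to $H^1_0(\Omega)$. Thus $w|_{\partial\Omega}$, which has zero total flux, has a divergence-free extension with $H^1$ norm at most $\Lambda^C\|w\|_{C^1(\partial\Omega)}$. The energy estimate and the last display give a bound of the same form for $\|w\|_{H^1}+\|q\|_{L^2}$. The local Schauder estimates on balls of radius $c\eps$ now yield \eqref{stab1}.

Apply the same construction, at a universal scale, in the connected collar $\{x\in D:\dist(x,\partial D)<c\}$. It gives a divergence-free extension of $\varphi$ that vanishes on all inclusions, and proves the first bound in \eqref{stab2}. If $\varphi=0$, then $\E=\int_D|\nabla u|^2\ge cL^{-2}\int_D|u|^2$, which gives the second.
\end{proof}

\section{Estimates in the narrow region}\label{sec3}

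In the following proposition, the constants depend only on $d$. Let $0<t\le c\ell$. Let $h^\pm$ be holomorphic in $\B'_{3\ell}$, real at real points, and such that $|h^\pm\mp t|\le t/10$. Set
\[
S_r:=\{|x'|<r,\ |x_d|<2t\},\qquad Q_r:=\{|x'|<r,\ h^-(x')<x_d<h^+(x')\}.
\]

\begin{prop}\label{key}
Let $u\in H^1(S_{3\ell})$ solve the Stokes equations in $Q_{3\ell}$ with pressure $p$. Suppose that $u$ equals a rigid motion $\psi^+$ above $Q_{3\ell}$ and a rigid motion $\psi^-$ below it. Put
\[
\psi:=\psi^+-\psi^-,\qquad \mathcal V:=t\ell^{d-1},\qquad M^2:=\mathcal V^{-1}\int_{Q_{3\ell}}|e(u)|^2 .
\]
\textup{(i)} For $x'\in\B'_{3\ell}$ and $|x_d|\le2t$, the field $\psi$ and its last component satisfy
\[
|\nabla\psi|\le CM,\qquad|\psi|\le CtM,\qquad|\psi^{(d)}|\le Ct^2M/\ell .
\]
\textup{(ii)} We have $|e(u)(0)|\le CM$. The Taylor series of $(u,p)$ at $0$ converges in $\B_{c\ell}$ and equals $(u,p)$ in $Q_{3\ell}\cap B_{c\ell}$. Its sum satisfies $|\nabla^2u|+|\nabla p|\le CM/t$ in $\B_{c\ell}$.
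\end{prop}

\begin{proof}
Subtracting $\psi^-$, we may assume that $\psi^-=0$. Fix a smooth $\chi(x')\ge0$ that equals $1$ for $|x'|\le\ell$, vanishes for $|x'|\ge3\ell/2$, and satisfies $|\nabla^k\chi|\le C\ell^{-k}$ for $k\le2$.

\textbf{Step I. The relative motion.}
Cover $S_{2\ell}$ by nonoverlapping cubes of side $4t$ contained in $S_{3\ell}$. In each cube, $u$ vanishes for $x_d<-1.1t$. Korn's and Poincar\'e's inequalities in these cubes give
\begin{equation}\label{korn}
\|\nabla u\|_{L^2(S_{2\ell})}+t^{-1}\|u\|_{L^2(S_{2\ell})}\le CM\mathcal V^{1/2}.
\end{equation}
The affine field $\psi$ equals $u$ for $x_d>1.1t$. The first two bounds in (i) follow from the equivalence of norms on affine functions of $(x'/\ell,x_d/t)$.

The component $\psi^{(d)}$ does not depend on $x_d$. Let $m_0$ be its supremum in modulus over $\B'_{3\ell}$. Testing $\nabla\cdot u=0$ in $S_{2\ell}$ with $\chi\psi^{(d)}$, we get
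\[
c\,\ell^{d-1}m_0^2\le\int\chi\,(\psi^{(d)})^2\,dx'=\int_{S_{2\ell}}u\cdot\nabla(\chi\psi^{(d)})\le CtM\mathcal V\,m_0/\ell .
\]
This proves (i).

Let $\theta(x_d)$ be smooth, equal to $0$ for $x_d\le-t/4$ and to $1$ for $x_d\ge t/4$, with $|\theta^{(k)}|\le Ct^{-k}$ for $k\le2$. Define
\[
v:=\theta(x_d)\psi(x)-\theta'(x_d)\Big(\int_0^{x_1}\psi^{(d)}(y,x_2,\dots,x_{d-1})\,dy\Big)e_1 .
\]
Then $\nabla\cdot v=0$, and $v$ is a polynomial in $x'$. By (i),
\begin{equation}\label{vbound}
|\nabla v|\le CM\qquad\text{for }x'\in\B'_{3\ell},\ |x_d|\le2t .
\end{equation}
Write $Q=Q_{2\ell}$. The field $w:=u-v$ is divergence free and vanishes on the top and bottom of $Q$. By \eqref{korn} and \eqref{vbound}, $\|\nabla w\|_{L^2(Q)}\le CM\mathcal V^{1/2}$.

\textbf{Step II. Complex sliding.}
Let $\theta^\pm(x_d)$ be cutoffs that vanish for $\pm x_d\le t/2$ and equal $1$ for $\pm x_d\ge3t/4$, with the same derivative bounds as $\theta$. For $\xi\in\B'_{c\ell}$, set
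\[
\Phi_\xi(x):=\Big(x'+\chi(x')\xi,\ \ x_d+\sum_\pm\theta^\pm(x_d)\big[h^\pm(x'+\chi(x')\xi)-h^\pm(x')\big]\Big).
\]
Cauchy's estimates give $|\nabla^kh^\pm|\le Ct\ell^{-k}$ in $\B'_{5\ell/2}$ for $1\le k\le3$. Hence the derivatives of order $k\le2$ of each bracket are bounded by $Ct\ell^{-k}|\xi|/\ell$. Since $t\le\ell$, the Jacobian matrix $A_\xi:=\nabla\Phi_\xi$ satisfies
\begin{equation}\label{Abound}
|A_\xi-\mathbb I|+t|\nabla A_\xi|\le C|\xi|/\ell\qquad\text{in }Q .
\end{equation}
Put $J_\xi:=\det A_\xi$ and $\mathcal D_\xi f:=\nabla(J_\xi^{-1}A_\xi f)\,A_\xi^{-1}$. If $f\in H^1(Q)$ vanishes on the bottom of $Q$, then $\|f\|_{L^2}\le Ct\|\nabla f\|_{L^2}$, and so
\begin{equation}\label{Dbound}
\|\mathcal D_\xi f-\nabla f\|_{L^2(Q)}\le C\frac{|\xi|}\ell\|\nabla f\|_{L^2(Q)} .
\end{equation}
Also put $G_\xi(x):=(\nabla v)(x'+\chi(x')\xi,x_d)$. All these coefficients are holomorphic in $\xi$ with values in $L^\infty(Q)$.

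Let $H$ be the space of divergence-free fields in $H_0^1(Q;\mathbb C^d)$. Consider the problem of finding $z_\xi\in H$ with
\begin{equation}\label{pull}
\int_Q\big(\mathcal D_\xi(w+z_\xi)+G_\xi\big):\mathcal D_\xi\phi\ J_\xi\,dx=0\qquad\text{for all }\phi\in H .
\end{equation}
By \eqref{Abound} and \eqref{Dbound}, if $c$ is small, then $\operatorname{Re}\int_Q\mathcal D_\xi z:\mathcal D_\xi\bar z\,J_\xi\ge\frac12\|\nabla z\|^2_{L^2}$ on $H$. The Lax--Milgram theorem gives a unique solution, with
\begin{equation}\label{zbound}
\|\nabla z_\xi\|_{L^2(Q)}\le CM\mathcal V^{1/2}.
\end{equation}
The inverse of a holomorphic family of invertible operators is holomorphic. Therefore $\xi\mapsto z_\xi$ is holomorphic in $\B'_{c\ell}$.

We identify $z_\xi$ for real $\xi$. In this case $\Phi_\xi$ maps each of the two graphs to itself and is the identity near the lateral boundary. By \eqref{Abound}, it is a diffeomorphism of $\overline Q$. The Piola transform $\mathcal P_\xi f:=J_\xi A_\xi^{-1}(f\circ\Phi_\xi)$ satisfies
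\[
\nabla\cdot\mathcal P_\xi f=J_\xi\,(\nabla\cdot f)\circ\Phi_\xi,\qquad \mathcal D_\xi\mathcal P_\xi f=(\nabla f)\circ\Phi_\xi .
\]
So $\mathcal P_\xi$ maps $H$ onto $H$, and $\mathcal P_\xi w-w\in H$. Moreover, $(\nabla v)\circ\Phi_\xi=G_\xi$. Indeed, $\Phi_\xi$ does not change $x_d$ where $|x_d|\le t/2$. Elsewhere it changes $x_d$ by less than $t/4$, and $\nabla v$ is constant on each of the sets $\{\pm x_d>t/4\}$. Changing variables in $\int_Q\nabla u:\nabla\phi=0$, $\phi\in H$, we conclude that $z_\xi=\mathcal P_\xi w-w$.

\textbf{Step III. Tangential derivatives.}
On $K:=\{|x'|<\ell,\ |x_d|<t/2\}$, the map $\Phi_\xi$ is a translation. Thus $\xi\mapsto\nabla(w+z_\xi)+G_\xi$ is a holomorphic $L^2(K)$-valued function that equals $(\nabla u)(x'+\xi,x_d)$ for real $\xi$. By \eqref{vbound}, \eqref{zbound}, and Cauchy's estimates in $\xi$,
\[
\|\partial_{x'}^\alpha\nabla u\|_{L^2(K)}\le C^{|\alpha|+1}|\alpha|!\,\ell^{-|\alpha|}M\mathcal V^{1/2}.
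\]
The Sobolev inequality in $x'$ on the ball of radius $\ell$, which costs at most $d$ further derivatives, gives
\[
\frac1t\int_{-t/2}^{t/2}\sup_{|x'|<\ell}|\partial_{x'}^\alpha\nabla u|^2\,dx_d\le\big(C^{|\alpha|+1}|\alpha|!\,\ell^{-|\alpha|}M\big)^2 .
\]
This bounds the mean square of the biharmonic function $\partial_{x'}^\alpha\nabla u$ on $B_{t/2}$. By the interior estimates,
\begin{equation}\label{tang}
|\partial_{x'}^\alpha\nabla u(0)|+t\,|\partial_{x'}^\alpha\nabla^2u(0)|\le C^{|\alpha|+1}|\alpha|!\,\ell^{-|\alpha|}M .
\end{equation}

\textbf{Step IV. Normal derivatives.}
The vector $Y:=\nabla^2u$ satisfies a system $\partial_dY=\sum_{j<d}B_j\partial_jY$ with constant matrices $B_j$. This is clear for the components of $Y$ that contain a tangential derivative. For the others, we use
\[
\partial_d^3u=\partial_d\Delta u-\sum_{j<d}\partial_j(\partial_j\partial_du)
\]
and the fact that $\Delta u=\nabla p$ is free of curl and divergence:
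\[
\partial_d\Delta u^{(j)}=\partial_j\Delta u^{(d)}\quad(j<d),\qquad \partial_d\Delta u^{(d)}=-\sum_{j<d}\partial_j\Delta u^{(j)} .
\]
Hence $\partial_d^kY=(\sum_{j<d}B_j\partial_j)^kY$, and \eqref{tang} gives
\[
|\nabla^kY(0)|\le C^{k+1}k!\,\ell^{-k}M/t\qquad\text{for all }k\ge0 .
\]
Together with $\nabla p=\Delta u$, this proves the convergence and the bound in (ii). Finally, $(u,p)$ is real analytic in the connected set $Q_{3\ell}\cap B_{c\ell}$, so it equals its Taylor series there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $\delta\le\delta_0$, with $\delta_0$ decreased if necessary. By Lemma \ref{geom}, Proposition \ref{key} applies with $t\in[\delta/2,\delta]$, $\ell=c_0\sqrt\delta$, and $M\le C\M(x)$. Since $|x|\le t\le c\ell/2$, we obtain the extension and its bound in $\B_{c\ell/2}(x)$. Also, $|e(u)(x)|\le|e(u)(0)|+Ct\sup|\nabla^2u|\le CM$. If $\delta>\delta_0$, we use Lemma \ref{classical} with $r=\delta_0/2$ instead. In both cases, \eqref{cauchy} follows from Cauchy's estimates.
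\end{proof}

\section{Estimates for the discrete solution}\label{sec4}

In this section we assume (C).

\subsection{The method}
Let $z_{ij}$ be the midpoint of the shortest segment between $D_i$ and $D_j$, and put
\[
\rho(x):=\min\Big\{1,\min_{i<j}\big(\sqrt{\eps_{ij}}+|x-z_{ij}|\big)\Big\},\qquad\mathcal K:=|\partial D|+N|\log\eps| .
\]
The function $\rho$ is $1$-Lipschitz on $\R^d$, and $\sqrt\eps\le\rho\le1$. We claim that
\begin{equation}\label{rho}
\rho\le C\sqrt\delta\ \text{ in }\overline\Omega,\qquad\int_{\partial\Omega}\rho^{1-d}\,dS\le C\mathcal K .
\end{equation}
By (C), in suitable coordinates centered at $z_{ij}$, the two inclusions lie in the sets $\{\pm y_d\ge\frac12\eps_{ij}+\frac\kappa2|y'|^2\}$. If $\delta(x)<1$ is attained by this pair, the nearest points to $x$ in the two inclusions are at most $\delta(x)$ apart. This forces $\eps_{ij}\le\delta(x)$ and $|x-z_{ij}|\le C\sqrt{\delta(x)}$, which is the first bound. For the second, each unit ball meets at most $C$ inclusions. Thus at most $CN$ pairs have $\eps_{ij}<1$, and $|\partial\Omega\cap B_r(z)|\le Cr^{d-1}$ for $r\le1$. Summing over dyadic shells about each $z_{ij}$ gives the bound.

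We use two universal constants $0<b\ll a\ll1$. By Theorem \ref{thm1} and \eqref{rho}, we can fix $a$ so that the continuation at each $x\in\overline\Omega$ is available in $\B_{9a\rho(x)}(x)$. The constant $b$ is fixed in the proof below. The \emph{nodes} of a $(d-1)$-dimensional cube are its $n^{d-1}$ tensor-product Chebyshev points.

\smallskip\noindent\emph{Sources.}
Tile $\R^d$ by the maximal closed dyadic cubes $T$ with $\diam T\le b\min_T\rho$. By maximality, $\diam T\ge b\rho/4$ on $T$. Select the cubes that contain a point $y$ with $\dist(y,\Omega)\le a\rho(y)$, and let $O$ be the interior of their union. Then $\overline\Omega\subset O$, and
\begin{equation}\label{O}
\dist(y,\Omega)\le2a\rho(y)\ \text{ on }\overline O,\qquad\dist(y,\Omega)\ge a\rho(y)\ \text{ on }\partial O .
\end{equation}
The boundary $\partial O$ is a union of nonoverlapping faces of cubes of the tiling. Let $Y_n$ be the set of nodes of these faces.

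\smallskip\noindent\emph{Collocation points.}
On each component of $\partial\Omega$, take a maximal set of points $P$ for which the balls $B_{b\rho(P)/10}(P)$ are disjoint. The \emph{patch} at $P$ is the graph of the function $h$ in (H) over the cube of side $b\rho(P)$ centered at $P$ in the tangent plane. By maximality, the patches cover $\partial\Omega$. Let $X_n$ consist of the points of the patches that lie over the nodes.

\smallskip
Each face or patch of size $r$ lies within distance $Cr$ of a piece of $\partial\Omega$ of diameter $r$ on which $\int\rho^{1-d}\ge c$. These pieces have bounded overlap. By \eqref{rho},
\begin{equation}\label{count}
\#X_n+\#Y_n\le Cn^{d-1}\mathcal K\le(n\Lambda)^C .
\end{equation}

\noindent\emph{Trial functions.}
For a vector $f$ and a symmetric matrix $S$, the Stokeslet and the stresslet are
\[
\mathsf G(x)f=\frac1{2|\mathbb S^{d-1}|}\Big(\frac{|x|^{2-d}}{d-2}f+\frac{(f\cdot x)x}{|x|^d}\Big),\qquad \mathsf T(x)S=\frac{(x\cdot Sx)\,x}{|x|^{d+2}},
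\]
where $|x|^{2-d}/(d-2)$ is replaced by $-\log|x|$ if $d=2$. Their pressures are, respectively,
\[
\frac{f\cdot x}{|\mathbb S^{d-1}||x|^d}\qquad\text{and}\qquad\frac{2\,x\cdot Sx}{|x|^{d+2}}-\frac{2\operatorname{tr}S}{d|x|^d}.
\]
For a coefficient vector $\mathbf a=(f_y,S_y)_{y\in Y_n}$, put
\[
u_{\mathbf a}(x):=\sum_{y\in Y_n}\big(\mathsf G(x-y)f_y+\mathsf T(x-y)S_y\big).
\]
Let $u_\partial$ denote the boundary data in \eqref{dir}. We define $u_n:=u_{\mathbf a}$, with the corresponding pressure $p_n$, where $\mathbf a$ minimizes
\begin{equation}\label{ls}
\mathcal J(\mathbf a):=\sum_{x\in X_n}|u_{\mathbf a}(x)-u_\partial(x)|^2+16^{-n}|\mathbf a|^2 .
\end{equation}
A stresslet carries no force or torque. So these are read off from the coefficients:
\begin{equation}\label{force}
\int_{\partial D_i}\psi\cdot\sigma[u_n,p_n]\nu=-\sum_{y\in Y_n\cap D_i}f_y\cdot\psi(y),\qquad\psi\in\Psi .
\end{equation}

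\subsection{Convergence}

\begin{prop}\label{disc}
Let $(u,p)$ solve \eqref{dir} with $\|\varphi\|\le1$ and $|\psi_i|\le1$ on $D_i$. Then \eqref{conv} holds for all $n\ge2$ and $m\ge0$.
\end{prop}

\begin{proof}
Let $I_n$ denote interpolation at the nodes of a $(d-1)$-dimensional cube $F$ of side $r$. Its Lebesgue constant is at most $Cn^{C}$. There is $K=K(d)$ with the following property. If $f$ is holomorphic and $|f|\le1$ in the concentric complex ball of radius $Kr$, then
\begin{equation}\label{interp}
\|\nabla^k(f-I_nf)\|_{L^\infty(F)}\le C_kn^{C_k}r^{-k}4^{-n}.
\end{equation}
To see this, subtract the Taylor polynomial of degree $n-1$, which $I_n$ reproduces, and use the Lebesgue constant and Markov's inequality.

The kernels $\mathsf G(x-y)$ and $\mathsf T(x-y)$ remain holomorphic under complex perturbations of $x-y$ of size $|x-y|/4$. For $x\in\overline\Omega$ and $y\in\partial O$, these extensions are bounded by $\Lambda^C$, and \eqref{O} gives $|x-y|\ge\frac a2\max\{\rho(x),\rho(y)\}$. We fix $b$ so small that \eqref{interp} applies to the kernels as functions of $y$ on each face, and to the kernels and $u_\partial$ as functions of the graph parameter on each patch.

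\textbf{Step I. Extension to $\overline O$.}
Normalize $\int_\Omega p=0$. By \eqref{O}, the balls $B_{3a\rho(x)}(x)$, $x\in\overline\Omega$, cover $\overline O$. Suppose that two of them meet, with centers $x,\tilde x$ and $\rho(\tilde x)\le\rho(x)$. Then the ball at $\tilde x$ lies in $B_{9a\rho(x)}(x)$. Both continuations equal $(u,p)$ on its intersection with $\Omega$, so they agree on the whole ball at $\tilde x$. Thus $(u,p)$ has a single-valued analytic extension to a neighborhood of $\overline O$, and the extension solves the Stokes equations. By Theorem \ref{thm1} and \eqref{stab1}, $|u|+|\nabla u|+|p|\le\Lambda^C$ on $\overline O$.

\textbf{Step II. A good coefficient vector.}
Green's formula in $O$ gives, for $x\in\overline\Omega$,
\[
u(x)=\int_{\partial O}\Big(\mathsf G(x-y)\,\sigma[u,p]\nu+c_d\,\mathsf T(x-y)(u\otimes\nu+\nu\otimes u)\Big)dS_y,
\]
where $\nu$ is the outer normal of $O$ and $c_d\in\R$ depends only on $d$. On each face, replace the two kernels by their interpolants in $y$. The result is a trial function $u_{\mathbf a^*}$, whose coefficients are integrals of the densities against the Lagrange polynomials. By Step I, \eqref{count}, and \eqref{interp},
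\[
|\mathbf a^*|\le(n\Lambda)^C,\qquad\|u-u_{\mathbf a^*}\|_{L^\infty(\Omega)}\le(n\Lambda)^C4^{-n}.
\]
Hence $\mathcal J(\mathbf a^*)\le(n\Lambda)^C16^{-n}$.

\textbf{Step III. The minimizer.}
It follows that the minimizer satisfies $|\mathbf a|\le(n\Lambda)^C$, and that $|u_n-u_\partial|\le(n\Lambda)^C4^{-n}$ on $X_n$. Consider $u_n-u_\partial$ on a patch. By the first bound, it is holomorphic and bounded by $(n\Lambda)^C$ in the complex ball required in \eqref{interp}. By the second bound, its interpolant is bounded by $(n\Lambda)^C4^{-n}$. Markov's inequality and \eqref{interp} give
\[
\|u_n-u_\partial\|_{C^{m+2}(\partial\Omega)}\le(n\Lambda)^{C_m}4^{-n}\le\Lambda^{C_m}2^{-n}.
\]
Since $(u_n-u,p_n-p)$ solves the Stokes equations in $\Omega$, \eqref{stab1} yields \eqref{conv}.
\end{proof}

\section{Estimates for the shear stress between two balls}\label{sec5}

Let $d=3$. In this section, $(u,p)$ solves \eqref{dir} for the balls $B_{1-s}(x_i)$, where $0\le s\le\eps_*$. Fix a pair with $\eps_{ij}\le\eps_*$. Take $(x_i+x_j)/2$ as the origin and $n_{ij}$ as the third axis. The two spheres are then given near the origin by $x_3=\pm g(x')/2$, where
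\[
\gamma:=\eps_{ij}+2s,\qquad g(x'):=\gamma+2\Big(1-s-\sqrt{(1-s)^2-|x'|^2}\Big).
\]
Let $\Omega_r:=\{|x'|<r,\ |x_3|<g/2\}$, and let $\Gamma_r$ be the union of its top and bottom. We fix a small universal $R>0$ and put $\eps_*:=R^2/3$, so that $\gamma\le R^2$. For small $R$, the regions $\Omega_{4R}$ of different pairs are disjoint and meet no third ball. Also, for $x\in\Omega_{4R}$, $\delta(x)$ is comparable to $g(x')$ and $B_{\sqrt{\delta(x)}}(x)\subset B_{\kappa/2}\subset D$. With $g_0:=\gamma+|x'|^2$, and because $2s\le\gamma$,
\begin{equation}\label{g}
g=g_0+O(g_0^2),\qquad|\nabla^lg|\le C_l\,g^{1-l/2}\qquad\text{for }|x'|\le4R .
\end{equation}
Write the relative motion as
\[
\psi_i-\psi_j=\big(V+\omega_3x'^\perp-x_3\Theta,\ \ W+\Theta\cdot x'\big),\qquad V,\Theta\in\R^2,\quad W,\omega_3\in\R .
\]
Thus $W=U_{ij}\cdot n_{ij}$, $|V|=|U_{ij}\times n_{ij}|$, and $|\Theta|=|\omega_{ij}\times n_{ij}|$.

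\begin{prop}\label{shear}
There is a universal $\beta\in(0,1)$ such that
\[
\Big|\int_{\Gamma_R}2|e(u)|^2dS-\frac{3\pi W^2}{\gamma^2}-\frac{2\pi}\gamma\Big(|V|^2+\frac35|\Theta|^2\Big)\Big|\le C\gamma^{\beta-1}\int_{B_{\kappa/2}}|e(u)|^2 .
\]
\end{prop}

\begin{proof}
We may assume that $\psi_j=0$ and $\int_{B_{\kappa/2}}|e(u)|^2=1$. Korn's inequality in $B_{\kappa/2}$ gives $\|u\|_{H^1(B_{\kappa/2})}\le C$, and hence $|V|+|\Theta|+|\omega_3|\le C$. Proposition \ref{key}(i), with $t=\gamma/2$, $\ell=c\sqrt\gamma$, and $M\le C/\gamma$, gives $|W|\le C\sqrt\gamma$. By Theorem \ref{thm1},
\begin{equation}\label{u2}
|\nabla^2u|\le Cg^{-2}\qquad\text{in }\Omega_{4R}.
\end{equation}

\textbf{Step I. An approximate solution.}
We use the Couette--Poiseuille profile of lubrication theory, as in \cite{HK,LX2}. Set
\[
p_0:=-\frac{\frac32W+\frac65\Theta\cdot x'}{g_0^2},\qquad F_0:=-\frac{g_0^3}{12}\nabla_{x'}p_0=\frac{g_0}{10}\Theta-\Big(\frac W2+\frac25\Theta\cdot x'\Big)x' .
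\]
Then $\nabla_{x'}\cdot F_0=-W-\Theta\cdot x'$. Put $k:=x_3/g$, $F:=F_0+\frac18g^2\Theta$, and $V_+:=V+\omega_3x'^\perp-\frac12g\Theta$. Define $v=(v',v^{(3)})$ by
\[
v':=\Big(k+\frac12\Big)V_+-6\Big(k^2-\frac14\Big)\frac Fg,\qquad v^{(3)}:=-\int_{-g/2}^{x_3}\nabla_{x'}\cdot v'(x',y)\,dy .
\]
This field is divergence free and vanishes on the bottom. Since $\int_{-g/2}^{g/2}v'dx_3=\frac12gV_++F$, on the top we have $v'=V_+$ and
\[
v^{(3)}=-\frac g2\nabla_{x'}\cdot V_+-\nabla_{x'}\cdot F=W+\Theta\cdot x' .
\]
Thus $v=u$ on $\Gamma_{4R}$.

By \eqref{g} and $|W|\le C\sqrt\gamma$, we have $|\nabla^lF|\le C_lg^{1-l/2}$. Therefore
\begin{equation}\label{vder}
|\nabla_{x'}^l\partial_3^mv'|\le Cg^{-\frac l2-m},\qquad|\nabla_{x'}^l\partial_3^mv^{(3)}|\le Cg^{\frac{1-l}2-m}\qquad(l+m\le2).
\end{equation}
Moreover, $\partial_3^2v'=-12F/g^3=\nabla_{x'}p_0+O(g^{-1})$. Hence $f:=\Delta v-\nabla p_0$ satisfies $|f|\le Cg^{-3/2}$.

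\textbf{Step II. Decay of the error.}
The difference $w:=u-v$ is divergence free, vanishes on $\Gamma_{4R}$, and solves $-\Delta w+\nabla(p-p_0)=f$. Let $E(r):=\int_{\Omega_r}|\nabla w|^2$. By \eqref{vder}, $E(4R)\le C|\log\gamma|$.

Let $\sqrt\gamma\le r\le2R$ and $A:=\Omega_{2r}\setminus\overline\Omega_r$. In $A$, $g$ is comparable to $r^2$. Take a cutoff $\chi(x')\in[0,1]$ that equals $1$ for $|x'|\le r$ and vanishes for $|x'|\ge2r$, with $|\nabla\chi|\le C/r$. The function $\nabla\cdot(\chi w)=w\cdot\nabla\chi$ is supported in $\overline A$ and has integral zero. By Poincar\'e's inequality in $x_3$, its $L^2$ norm is at most $Cr\|\nabla w\|_{L^2(A)}$.

The scaling $(x',x_3)\mapsto(x'/r,x_3/r^2)$ takes $A$ to a connected domain with a universal Lipschitz character. We solve the divergence equation there \cite[Section III.3]{Ga} and scale back, multiplying the horizontal components by $r$ and the vertical one by $r^2$. This gives $z\in H^1_0(A)$ with
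\[
\nabla\cdot z=w\cdot\nabla\chi,\qquad\|\nabla z\|_{L^2}\le Cr^{-1}\|w\cdot\nabla\chi\|_{L^2}\le C\|\nabla w\|_{L^2(A)} .
\]
Test the equation with the divergence-free field $\phi:=\chi w-z$. Since $\|gf\|_{L^2(\Omega_{2r})}\le Cr$ and $\|\phi/g\|_{L^2}\le C\|\nabla\phi\|_{L^2}\le CE(2r)^{1/2}$, we get
\[
E(r)\le C_1\big(E(2r)-E(r)\big)+\tfrac12E(2r)+Cr^2 .
\]
That is, $E(r)\le\frac{C_1+1/2}{C_1+1}E(2r)+Cr^2$. Iteration gives a universal $\beta_1\in(0,1)$ such that
\begin{equation}\label{decay}
E(r)\le Cr^{2\beta_1}|\log\gamma|\qquad\text{for }\sqrt\gamma\le r\le4R .
\end{equation}

\textbf{Step III. The error on the boundary.}
On each vertical segment,
\[
|\nabla w|^2(x',\pm g/2)\le\int_{-g/2}^{g/2}\Big(\frac{|\nabla w|^2}g+2|\nabla w||\nabla^2w|\Big)dx_3 .
\]
Split $\{|x'|<R\}$ into the disk of radius $r=\sqrt\gamma$ and dyadic annuli of outer radius $r$. Over each piece, $g$ is comparable to $r^2$, and $\|\nabla^2w\|_{L^2}\le Cr^{-2}$ by \eqref{u2} and \eqref{vder}. So each piece contributes at most $Cr^{-2}(E(r)+E(r)^{1/2})$. By \eqref{decay},
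\[
\int_{\Gamma_R}|\nabla w|^2dS\le C\gamma^{\beta_1/2-1}|\log\gamma| .
\]
Since $\int_{\Gamma_R}|\nabla v|^2dS\le C/\gamma$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{diff}
\Big|\int_{\Gamma_R}\big(|e(u)|^2-|e(v)|^2\big)dS\Big|\le C\gamma^{\beta_1/4-1}|\log\gamma| .
\end{equation}

\textbf{Step IV. The main term.}
By \eqref{vder}, $2|e(v)|^2=|\partial_3v'|^2+O(g^{-1})$. On $x_3=\pm g/2$,
\[
\partial_3v'=\frac V{g_0}\mp\frac{6F_0}{g_0^2}+O(g^{-1/2}),\qquad dS=(1+O(g))\,dx' .
\]
Adding the two surfaces, and extending the integral to $\R^2$ at a cost $O(1)$, we obtain
\[
\int_{\Gamma_R}2|e(v)|^2dS=\int_{\R^2}\Big(\frac{2|V|^2}{g_0^2}+\frac{72|F_0|^2}{g_0^4}\Big)dx'+O(\gamma^{-1/2}).
\]
The mean of $|F_0|^2$ on the circle $|x'|=r$ is $\frac14W^2r^2+\big(\frac1{100}g_0^2-\frac1{25}g_0r^2+\frac2{25}r^4\big)|\Theta|^2$. Also,
\[
\int_{\R^2}\frac{dx'}{g_0^2}=\frac\pi\gamma,\quad\int_{\R^2}\frac{r^2dx'}{g_0^3}=\frac\pi{2\gamma},\quad\int_{\R^2}\frac{r^4dx'}{g_0^4}=\frac\pi{3\gamma},\quad\int_{\R^2}\frac{r^2dx'}{g_0^4}=\frac\pi{6\gamma^2}.
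\]
Hence the integral over $\R^2$ equals $2\pi|V|^2/\gamma+3\pi W^2/\gamma^2+6\pi|\Theta|^2/(5\gamma)$. Together with \eqref{diff}, this proves the proposition with $\beta=\beta_1/5$.
\end{proof}

\section{Proofs of the main theorems}\label{sec6}

\subsection{Optimality of the radius of analyticity}

The obstruction to further continuation is that the two complexified boundaries intersect.

\begin{proof}[Proof of Theorem \ref{thm2}]
The upper bound in \eqref{sharp} follows from \eqref{cauchy}. For the lower bound, use the coordinates of Lemma \ref{geom} and put $g=h^+-h^-$. By (C), $\nabla^2g(0)\ge2\kappa\mathbb I$. For $1\le k<d$ and $\zeta\in\mathbb C$ with $|\zeta|=K\sqrt\delta$,
\[
\Big|g(\zeta e_k)-\frac12\partial_k^2g(0)\zeta^2\Big|\le C(1+K)\delta+CK^3\delta^{3/2}<\kappa K^2\delta,
\]
provided that $K$ is a large universal constant and $\delta$ is small. By Rouch\'e's theorem, there is $\zeta_k$ with $|\zeta_k|<K\sqrt\delta$ and $g(\zeta_ke_k)=0$. It is not real, because $g>0$ at real points.

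Suppose that the Taylor series of $u$ at $x$ converges in $\B_{2K\sqrt\delta}(x)$. For $z'\in\B'_{K\sqrt\delta}$ we have $|h^\pm(z')|\le C\delta$, so the points $(z',h^\pm(z'))$ lie in that ball. The series equals $u$ in the real gap over $\{|y'|<K\sqrt\delta\}$. By the boundary conditions and the identity theorem, its sum equals $\psi_i$ at $(z',h^+(z'))$ and $\psi_j$ at $(z',h^-(z'))$ for all $z'\in\B'_{K\sqrt\delta}$. Thus $\psi_i-\psi_j$ vanishes at the points $Z_k:=(\zeta_ke_k,h^+(\zeta_ke_k))$.

Write $(\psi_i-\psi_j)(y)=y_0+By$, with $y_0$ real and $B$ real and antisymmetric. Taking imaginary parts gives $B\operatorname{Im}Z_k=0$. The $d-1$ vectors $\operatorname{Im}Z_k$ are linearly independent, so $B$ has rank at most one. Being antisymmetric, $B$ is zero, and then $y_0=0$. This contradicts $\psi_i\ne\psi_j$, and the lower bound follows.

It remains to show that for \eqref{free} the linear map $\varphi\mapsto\psi_i-\psi_j$ is onto $\Psi$. Let $\lambda$ be a linear functional that annihilates its range. Let $H$ be the space of divergence-free fields in $H^1_0(D)$ that are rigid on each inclusion. Define $u^*\in H$ by
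\[
2\int e(u^*):e(\phi)=\lambda(\phi|_{D_i}-\phi|_{D_j})\qquad\text{for all }\phi\in H,
\]
and let $p^*$ be its pressure. For a solution $u$ of \eqref{free}, integration by parts gives
\[
0=2\int e(u):e(u^*)=\lambda(\psi_i-\psi_j)+\int_{\partial D}\varphi\cdot\sigma[u^*,p^*]\nu .
\]
So the last integral vanishes for all polynomials $\varphi$ of zero flux. After adding a constant to $p^*$, we get $\sigma[u^*,p^*]\nu=0$ on $\partial D$. The extension of $(u^*,p^*)$ by zero then solves the Stokes equations across $\partial D$. By analyticity, $u^*=0$. Hence $\lambda=0$.
\end{proof}

\subsection{The cost of the computation}

Choose a basis $(\bpsi^\alpha)$ of $\Psi^N$ that is orthogonal in $L^2(\bigcup D_i)$, with each element supported on one inclusion and of supremum norm $1$ there. Let $(u^\alpha,p^\alpha)$ solve \eqref{dir} with data $(\bpsi^\alpha,0)$, and let $(u^0,p^0)$ solve it with data $(0,\varphi)$. Then
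\[
\E\Big(\sum_\alpha c_\alpha\bpsi^\alpha,\varphi\Big)=\mathbf c\cdot A\mathbf c-2\,\mathbf g\cdot\mathbf c+\E(0,\varphi),
\]
where
\[
A_{\alpha\alpha'}=-\sum_i\int_{\partial D_i}\psi_i^{\alpha'}\cdot\sigma[u^\alpha,p^\alpha]\nu,\qquad g_\alpha=\sum_i\int_{\partial D_i}\psi_i^\alpha\cdot\sigma[u^0,p^0]\nu .
\]
The solution of \eqref{free} is $u^0+\sum c_\alpha u^\alpha$ with $A\mathbf c=\mathbf g$. Since $\mathbf c\cdot A\mathbf c\le\E(0,\varphi)$, \eqref{stab2} gives
\begin{equation}\label{Ac}
A\ge cL^{-2}\mathbb I,\qquad|\mathbf c|\le L^C .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
The count is \eqref{count}, and Proposition \ref{disc} covers problem \eqref{dir}. For \eqref{free}, compute $u^0_n$ and $u_n^\alpha$ from \eqref{ls}, and form $A_n$ and $\mathbf g_n$ by \eqref{force}. By Proposition \ref{disc},
\begin{equation}\label{An}
|A_n-A|+|\mathbf g_n-\mathbf g|\le\Lambda^C2^{-n}.
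\end{equation}
By \eqref{Ac}, $A_n$ is invertible for $n\ge C\log\Lambda$, and $\mathbf c_n:=A_n^{-1}\mathbf g_n$ satisfies $|\mathbf c_n-\mathbf c|\le\Lambda^C2^{-n}$. Put $u_n:=u^0_n+\sum c_{n,\alpha}u_n^\alpha$, and define $p_n$ likewise. Then \eqref{conv} follows from Proposition \ref{disc} and from \eqref{stab1} applied to $u^\alpha$. For the last assertion, take $n=\lceil C\log(\Lambda/\tau)\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
(i) Fix $\bpsi$ and $\varphi$. All gaps are positive, so the solution $u$ for the balls $B_{1-s}(x_i)$ depends smoothly on $s\in[0,\eps_*]$. Let $\Sigma_s$ be the union of the spheres. We recall Hadamard's formula for the dissipation (see \cite{Pi}). On the $i$-th sphere, $\eta:=\partial_\nu(u-\psi_i)$ is tangential and $\nabla(u-\psi_i)=\eta\otimes\nu$. Hence
\[
2|e(u)|^2=|\eta|^2=\eta\cdot\sigma[u,p]\nu .
\]
Differentiating the boundary conditions gives $\partial_su=\eta$ on $\Sigma_s$ and $\partial_su=0$ on $\partial D$. Therefore
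\[
\frac d{ds}\E_s=\int_{\Sigma_s}2|e(u)|^2-2\int_{\Sigma_s}\eta\cdot\sigma[u,p]\nu=-\int_{\Sigma_s}2|e(u)|^2 .
\]
In particular, $\E_s\le\E_0=\E$.

On the part of $\Sigma_s$ outside the surfaces $\Gamma_R$ of the pairs with $\eps_{ij}\le\eps_*$, we have $\delta\ge c$. By Theorem \ref{thm1} and Fubini's theorem, this part contributes at most $C\E_s$. On each $\Gamma_R$ we apply Proposition \ref{shear}. Its main terms add up exactly to $\frac d{ds}\mathcal L_s$. The balls of radius $\kappa/2$ in its error terms have bounded overlap, and $\gamma\ge2s$. Thus
\[
\Big|\frac d{ds}(\E_s+\mathcal L_s)\Big|\le Cs^{\beta-1}\E_s\le Cs^{\beta-1}\E .
\]
Since $\mathcal L_0=0$, integration from $0$ to $s$ gives \eqref{corr}.

(ii) Let $\widetilde\E:=\E_s+\mathcal L_s$, with $s$ so small that $Cs^\beta\le1/2$ in \eqref{corr}. Let $\mathcal B$ and $\widetilde{\mathcal B}$ be the symmetric bilinear forms of $\E$ and $\widetilde\E$. Let $\bpsi$ and $\widetilde\bpsi$ minimize $\E(\cdot,\varphi)$ and $\widetilde\E(\cdot,\varphi)$, and put $X=(\bpsi,\varphi)$ and $Z=(\bpsi-\widetilde\bpsi,0)$. The two Euler equations read $\mathcal B(X,Z)=0$ and $\widetilde{\mathcal B}(X-Z,Z)=0$. By \eqref{corr} and polarization,
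\[
\tfrac12\E(Z)\le\widetilde{\mathcal B}(Z,Z)=(\widetilde{\mathcal B}-\mathcal B)(X,Z)\le Cs^\beta\E(X)^{1/2}\E(Z)^{1/2}.
\]
Since $\E(X)\le\E(0,\varphi)$, \eqref{stab2} gives $\|\psi_i-\widetilde\psi_i\|_{L^\infty(D_i)}\le L^Cs^\beta$. We take $s=(\tau/L)^{C}$, with $C$ large enough to make this at most $\tau/2$.

The coordinates of $\widetilde\bpsi$ solve $(A^s+A^{\mathcal L})\widetilde{\mathbf c}=\mathbf g^s$. Here $A^s$ and $\mathbf g^s$ belong to the smaller balls, and $A^{\mathcal L}\ge0$ is the explicit matrix of $\mathcal L_s$. We solve this system with $A^s,\mathbf g^s$ replaced by the computed $A^s_n,\mathbf g^s_n$. The smaller balls have gaps at least $2s$, so by \eqref{An} the perturbation is at most $(L/s)^C2^{-n}$. We have $A^s+A^{\mathcal L}\ge cL^{-2}\mathbb I$ and $|\widetilde{\mathbf c}|\le L^C$, however large $A^{\mathcal L}$ is. Hence the choice $n=\lceil C\log(L/\tau)\rceil$ makes the additional error at most $\tau/2$. By \eqref{count}, the number of unknowns and collocation points is at most
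\[
Cn^2\big(|\partial D|+N|\log s|\big)\le C\,(|\partial D|+N)\log^3(L/\tau).\qedhere
\]
\end{proof}

\end{document}
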